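\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Ff}{\mathbb{F}_p^\times}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}

\title[Diophantine quadruples and character sums]
{Diophantine quadruples in finite fields and quadratic character sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Diophantine $m$-tuples, character sums, finite fields, modular forms}

\begin{abstract}
Dujella and Kazalicki expressed the number of Diophantine quadruples in $\F$ through
the Fourier coefficients of four modular forms. We give a short proof of their formula
for every odd prime $p$.

One counting identity reduces the problem to four sums of Legendre symbols. We evaluate
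three of them by changes of variables, starting from the classical sums of Jacobsthal
and Brewer. The fourth is given by the trace formula for $S_4(\Gamma_0(8))$. No modular
curves or $\ell$-adic representations are used.
\end{abstract}

\maketitle

\section{Introduction}

A set of $m$ nonzero elements of a commutative ring is called a Diophantine $m$-tuple
if $xy+1$ is a square whenever $x$ and $y$ are different elements of the set. The
best-known example is Fermat's quadruple $\{1,3,8,120\}$. He, Togb\'e and Ziegler
\cite{HTZ} proved that there is no such quintuple of positive integers, whereas over
the rationals there are infinitely many sextuples \cite{DKMS}.

Let $p$ be an odd prime, and let $N^{(m)}(p)$ be the number of Diophantine $m$-tuples
in $\F$, where $0$ counts as a square. Dujella and Kazalicki \cite{DK} determined
$N^{(m)}(p)$ for $m\le4$. Their formula for triples was proved again by Kazalicki and
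Naskr\k{e}cki \cite{KN}. For asymptotic results with general $m$ see \cite{DK,Shp}.

The formula for quadruples involves the unique rational newforms in four spaces of
cusp forms. Numbered as in \cite{DK}, they are
\begin{align*}
f_2&=\sum b(n)q^n\in S_3\left(\Gamma_0(8),\left(\tfrac{-2}{\bullet}\right)\right),&
f_3&=\sum c(n)q^n\in S_3\left(\Gamma_0(16),\left(\tfrac{-4}{\bullet}\right)\right),\\
f_4&=\sum d(n)q^n\in S_4\left(\Gamma_0(8)\right),&
f_5&=\sum e(n)q^n\in S_5\left(\Gamma_0(4),\left(\tfrac{-4}{\bullet}\right)\right).
\end{align*}

\begin{theorem}[Dujella--Kazalicki]\label{thm:main}
For an odd prime $p$, put $Q(p)=e(p)-6d(p)+24b(p)-24c(p)$. Then
$24\cdot64\,N^{(4)}(p)$ equals
\[
\begin{cases}
p^4-24p^3+206p^2-650p+477+Q(p)&\text{if }p\equiv1\pmod 8,\\
p^4-24p^3+236p^2-1098p+1761+Q(p)&\text{if }p\equiv3\pmod 8,\\
p^4-24p^3+206p^2-698p+573+Q(p)&\text{if }p\equiv5\pmod 8,\\
p^4-24p^3+236p^2-1050p+1761+Q(p)&\text{if }p\equiv7\pmod 8.
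\end{cases}
\]
\end{theorem}

The only earlier proof known to us is the one in \cite{DK}. It describes the
quadruples with a given product by triples of points on an elliptic curve, and counts
these by $2$-descent in ten cases. It then sums the results using five modular curves
and seven traces of Frobenius on $\ell$-adic cohomology.

We keep the first idea of \cite{DK}, which is to fix the product of the four elements
and to arrange the six pairwise products in three complementary pairs. However, we do
not extract square roots. The ten cases then become a single identity (Proposition
\ref{prop:count}), and everything is expressed through the sum
\[
L(t)=\sum_{x\in\F}\left(\frac{x(x+1)(x+t)}{p}\right).
\]

Four averages of $L$ have to be evaluated, one for each modular form. The term $e(p)$
comes from the third moment $\sum_tL(t)^3$. This moment has been computed by
$\ell$-adic methods \cite{DK,HLLT}, and by Hurwitz class numbers and holomorphic
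projection \cite{KZ}. We obtain it from the fact that a M\"obius transformation is
determined by the images of three points. The terms $b(p)$ and $c(p)$ come from
counting the roots of a quadratic equation. For the term $d(p)$, whose form has no
complex multiplication, we have no elementary argument, and we quote the trace formula
of Ahlgren and Ono \cite{AO}. All quoted results are stated in Section
\ref{sec:forms}, and none is taken from \cite{DK}.

Section \ref{sec:cor} replaces quadruples by admissible triples, and Section
\ref{sec:counting} counts these. Section \ref{sec:sums} treats the four averages. In
Section \ref{sec:results} we add up and obtain Theorem \ref{thm:main}.

Throughout, $\chi$ is the Legendre symbol modulo $p$, with $\chi(0)=0$, and
\[
\eps=\chi(-1),\qquad \delta=\chi(2),\qquad \omega=1+\eps .
\]
We write $[P]=1$ if the statement $P$ holds and $[P]=0$ otherwise. Variables of
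summation run over $\F$ unless a restriction is given. We often use
$\sum_x\chi(x)=0$ and the standard formula
\begin{equation}\label{eq:quad}
\sum_x\chi\big((x+u)(x+v)\big)=p[u=v]-1 .
\end{equation}
The substitution $x\mapsto-1-x$ gives the first of the relations
\begin{equation}\label{eq:L}
L(1-t)=\eps L(t),\qquad L(0)=-1,\qquad L(1)=-\eps .
\end{equation}

\section{Correspondence}\label{sec:cor}

For $t\in\Ff$, let $W(t)$ be the number of \emph{ordered} Diophantine quadruples with
product $t$, so that $24N^{(4)}(p)=\sum_{t\ne0}W(t)$. Put
\[
S_t=\{x\in\Ff:\ 1+x\text{ and }1+t/x\text{ are squares}\}.
\]
The involution $x\mapsto t/x$ acts on $S_t$, and we call its orbits \emph{classes}. A
triple in $S_t^3$ is \emph{admissible} if its entries lie in three different classes.

\begin{lemma}\label{lem:cor}
We have $W(t)=\sum\big(1+\chi(txyz)\big)$, summed over the admissible triples
$(x,y,z)$.
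\end{lemma}

\begin{proof}
To $(a_1,a_2,a_3,a_4)\in(\Ff)^4$ with product $t$ attach
$(x,y,z)=(a_1a_2,a_1a_3,a_1a_4)$. Given $(x,y,z)\in(\Ff)^3$, the element $a_1$
determines the other three, and the product is $t$ exactly when $a_1^2=xyz/t$. So each
triple comes from $1+\chi(txyz)$ quadruples.

The remaining pairwise products are $t/x$, $t/y$ and $t/z$. Hence the six square
conditions say that $x,y,z\in S_t$. Finally, $x=y$ means $a_2=a_3$, and $x=t/y$ means
$a_1=a_4$. The pairs $x,z$ and $y,z$ account in the same way for the other four
equalities $a_i=a_j$.
\end{proof}

\section{Counting admissible triples}\label{sec:counting}

Put $A=A(t)=\#S_t$ and $B=B(t)=\sum_{x\in S_t}\chi(x)$.

\begin{proposition}\label{prop:count}
For every $t\in\Ff$,
\begin{equation}\label{eq:W}
W(t)=A(A-2)(A-4)+B(B^2-6A+8)
+3\sum_{\substack{s\in S_t\\ s^2=t}}\big(A+B-2-2\chi(s)\big).
\end{equation}
\end{proposition}

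\begin{proof}
The classes have two elements, except for the classes $\{s\}$ with $s^2=t$. Let $F$ be
the number of these $s\in S_t$, and let $G$ be the sum of $\chi(s)$ over them.

If a number $n_C$ is attached to each class $C$, then the sum of $n_Cn_{C'}n_{C''}$
over ordered triples of different classes is $P_1^3-3P_1P_2+2P_3$, where
$P_k=\sum_Cn_C^k$. Taking $n_C=\#C$, we find that the number of admissible triples is
\[
A^3-3A(2A-F)+2(4A-3F).
\]
Now take $n_C=\sum_{x\in C}\chi(x)$. If $t$ is a square, then $\chi$ is constant on
each class, and so the sum of $\chi(txyz)$ over the admissible triples is
\[
B^3-3B(2A-F)+2(4B-3G).
\]
This also holds if $t$ is not a square, because then every $n_C$ is zero and $B=G=0$.
By Lemma \ref{lem:cor}, $W(t)$ is the sum of the two expressions, which is
\eqref{eq:W}.
\end{proof}

\begin{lemma}\label{lem:AB}
Let $t\ne0,1$ and $\psi=\chi(1-t)$. Then
\[
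4A=p-1+L(t)+2\psi,\qquad 4B=(1+\chi(t))(\eps-2+\eps\psi).
\]
For $t=1$ we have $4A=p-\eps$ and $B=A-1+\eps$.
\end{lemma}

\begin{proof}
For $t\neq0,1$ and $x\ne0$,
\[
4[x\in S_t]=\big(1+\chi(x+1)\big)\big(1+\chi(x(x+t))\big)+(1+\psi)\big[x\in\{-1,-t\}\big].
\]
Sum this over $x\ne0$, first as it stands and then multiplied by $\chi(x)$. By
\eqref{eq:quad},
\[
4A=p-3+L(t)+2(1+\psi),\qquad 4B=-2(1+\chi(t))+\eps(1+\chi(t))(1+\psi).
\]
For $t=1$ the last term in the formula for $4[x\in S_t]$ is replaced by $3[x=-1]$, so
$4A=p+L(1)=p-\eps$. Moreover, $-1\in S_1$, and every other $x\in S_1$ is a square
because $x=(1+x)/(1+1/x)$. Thus $B=A-1+\eps$.
\end{proof}

When $t=1$, the sum in \eqref{eq:W} always contains $s=-1$, and it contains $s=1$
exactly when $\delta=1$. Substituting $B=A-1+\eps$, we get
\begin{equation}\label{eq:W1}
W(1)=\begin{cases}
(A-2)(2A^2-8A+9+3\delta),\quad A=\frac{p-1}4,&\text{if }\eps=1,\\[2pt]
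(A-3)(2A^2-12A+13+3\delta),\quad A=\frac{p+1}4,&\text{if }\eps=-1.
\end{cases}
\end{equation}

\section{Character sums and modular forms}\label{sec:sums}

\subsection{Modular forms}\label{sec:forms}
We use three known results.

\smallskip
\noindent a) \emph{Hecke's theta series} (see \cite[Theorem 1.31]{Ono}). The series
\[
\frac12\sum_{\alpha\in\Z[\sqrt{-2}]}\alpha^2q^{|\alpha|^2},\qquad
\frac12\sum_{\alpha\in1+2\Z[i]}\alpha^2q^{|\alpha|^2},\qquad
\frac14\sum_{\alpha\in\Z[i]}\alpha^4q^{|\alpha|^2}
\]
are the newforms $f_2$, $f_3$ and $f_5$. Thus, if $\eps\delta=1$ and $p=u^2+2v^2$,
then $b(p)=4u^2-2p$, while $b(p)=0$ if $\eps\delta=-1$. If $\eps=1$ and $p=u^2+4v^2$,
then $c(p)=4u^2-2p$ and $e(p)=c(p)^2-2p^2$, while $c(p)=e(p)=0$ if $\eps=-1$. In all
cases
\begin{equation}\label{eq:cm}
\eps\delta\,b(p)=b(p),\qquad \eps\,c(p)=c(p),\qquad e(p)=c(p)^2-\omega p^2 .
\end{equation}

\smallskip
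\noindent b) \emph{The sums of Jacobsthal \cite{Jac} and Brewer \cite{Bre}} (see also
\cite{LW}). The sum $J_1=\sum_x\chi(x^3-x)$ is $\pm2u$ if $p=u^2+4v^2$, and is $0$ if
$\eps=-1$. The sum
\[
J_2=\sum_x\chi\big((x+2)(x^2-2)\big)=\sum_x\chi\big(x(x^2-4x+2)\big)
\]
is $\pm2u$ if $p=u^2+2v^2$, and is $0$ if $\eps\delta=-1$. Together with a), this
gives
\begin{equation}\label{eq:J}
J_1^2=c(p)+\omega p,\qquad J_2^2=b(p)+(1+\eps\delta)p .
\end{equation}

\smallskip
\noindent c) \emph{The trace formula for $S_4(\Gamma_0(8))$}, in the form due to
Ahlgren and Ono \cite{AO} (see also \cite[Section 2.2]{Gro}). This space is spanned by
$f_4$, and for every odd prime $p$,
\begin{equation}\label{eq:AO}
d(p)=-4-\sum_{s\ne0,\pm1}\big(L(s^2)^2-p\big).
\end{equation}
The formula is usually written with
$-\sum_x\chi(x(x-1)(x-s^2))=-\eps L(s^2)$ in place of $L(s^2)$.

\subsection{Weight three}
The next lemma is a form of the finite field Clausen formula of Greene and Stanton
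\cite{GS} and of Ahlgren, Ono and Penniston \cite{AOP}. The two special values that we
need go back to \cite{EPS,GS}. We give a direct proof. Its first step, taking the
ratio of the two variables as a parameter, also occurs in the geometric treatment in
\cite{KN}.

\begin{lemma}\label{lem:square}
Let $\mu,\nu\in\F$, with $\nu\ne0$ and $D=\mu^2-4\nu\ne0$, and put
$J=\sum_x\chi(x(x^2+\mu x+\nu))$. Then
\[
J^2=p+\eps p[\mu=0]+\sum_{X,Y}\chi\big(X(X+1)Y(Y+1)(DX+4\nu Y)\big).
\]
\end{lemma}

\begin{proof}
Let $f(x)=x+\mu+\nu/x$, so that $J=\sum_{x\ne0}\chi(f(x))$. For all $v,w\in\F$ we have
$\chi(vw)=\sum_{z\ne0}\chi(z)[w=zv]$. Hence
\[
J^2=\sum_{u,x\ne0}\chi\big(f(x)f(ux)\big)=\sum_{u,z\ne0}\chi(z)R(u,z),
\]
where $R(u,z)$ is the number of $x\ne0$ with $f(ux)=zf(x)$, that is, with
\[
(u-z)x^2+\mu(1-z)x+\nu(u^{-1}-z)=0 .
\]
Denote the three coefficients by $\alpha,\beta,\gamma$. Then
\[
R(u,z)=1-[\alpha=0]-[\gamma=0]+p[\alpha=\beta=\gamma=0]+\chi(\beta^2-4\alpha\gamma).
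\]
The first three terms contribute nothing to $J^2$, since $\sum_z\chi(z)=0$. The fourth
term is nonzero only for $u=z=1$ and, when $\mu=0$, for $u=z=-1$. It contributes
$p+\eps p[\mu=0]$. For the last term, note that
\[
\beta^2-4\alpha\gamma=4z(DX+4\nu Y),\qquad
X=\frac{(z-1)^2}{4z},\quad Y=\frac{(u-1)^2}{4u}.
\]
Each $X\in\F$ comes from $1+\chi(X(X+1))$ values of $z\neq0$, and likewise for $Y$. So
the last term contributes
\[
\sum_{X,Y}\big(1+\chi(X(X+1))\big)\big(1+\chi(Y(Y+1))\big)\chi(DX+4\nu Y).
\]
After expanding, three of the four sums vanish on summing over $X$ or over $Y$. The
fourth is the sum in the statement.
\end{proof}

\begin{proposition}\label{prop:three}
We have
\[
\text{\rm a)}\quad\sum_t\chi\big(t(t-1)\big)L(t)=c(p),\qquad\qquad
\text{\rm b)}\quad\sum_s\chi(1+s)L(s^2)=b(p).
\]
\end{proposition}

\begin{proof}
a) Take $(\mu,\nu)=(0,-1)$ in Lemma \ref{lem:square}, put $Y=-t$, and use
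\eqref{eq:J}.

b) Take $(\mu,\nu)=(-4,2)$, so that $D=4\nu=8$. By \eqref{eq:J}, we get
$\delta\sum_Y\chi(Y(Y+1))L(Y)=b(p)+\eps\delta p$. Multiplying by $\eps\delta$ and
putting $Y=-y$, we obtain
\begin{equation}\label{eq:b}
\sum_y\chi\big(y(1-y)\big)L(-y)=b(p)+p .
\end{equation}
For $s\ne0$, the substitution $x=sy$ gives
$L(s^2)=\sum_{y\ne0}\chi\big((s+y)(s+y^{-1})\big)$. For $s=0$ the right side equals
$p-1=L(0)+p$. Therefore
\[
p+\sum_s\chi(1+s)L(s^2)=\sum_{y\ne0}\sum_s\chi\big((s+1)(s+y)(s+y^{-1})\big).
\]
The inner sum is $0$ for $y=1$. For $y\ne1$, the substitution $s+1=(y^{-1}-1)x$ turns
it into $\chi(y(1-y))L(-y)$. Now apply \eqref{eq:b}.
\end{proof}

\subsection{Weight five}
The following proof is suggested by two familiar ideas from representation theory. Sums
such as $L(t)$ are matrix coefficients of $\PGL_2(\F)$ (compare \cite{Kab}), and the
average of a product of three matrix coefficients factors through invariant trilinear
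forms. The proof itself needs no representation theory.

\begin{proposition}\label{prop:five}
We have $\sum_tL(t)^3=e(p)+2\omega p$.
\end{proposition}

\begin{proof}
Put $\chi(\infty)=0$. For $g\in\PGL_2(\F)$ write $gx=(kx+l)/(mx+n)$ and $r=kn-lm$.
Then $\sigma(g)=\chi(r)$ is a well-defined character of $\PGL_2(\F)$. Let
\[
M(g)=\sigma(g)\sum_x\chi(x)\chi(gx)=\sum_x\chi\big(rx(kx+l)(mx+n)\big).
\]
We compute $\sum_gM(g)^3$ in two ways.

First, expanding the cube gives
\[
\sum_gM(g)^3=\sum_{x,y,z}\chi(xyz)\sum_g\sigma(g)\chi(gx)\chi(gy)\chi(gz).
\]
Suppose that $x,y,z$ are not distinct. Then they are all fixed by some $h$ with
$\sigma(h)=-1$, namely a conjugate of multiplication by a nonsquare. Replacing $g$ by
$gh$ shows that the inner sum is zero.

If $x,y,z$ are distinct, then $(x',y',z')=(gx,gy,gz)$ runs exactly once through the
triples of distinct points of $\mathbb{P}^1(\F)$. Only triples of finite points
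contribute. Put $\Delta(x,y,z)=(x-y)(y-z)(z-x)$. From
$x'-y'=r(x-y)/((mx+n)(my+n))$ and its two analogues we get
\[
\sigma(g)=\chi\big(\Delta(x,y,z)\big)\,\chi\big(\Delta(x',y',z')\big).
\]
The two triples of variables now separate, and
\begin{equation}\label{eq:first}
\sum_gM(g)^3=\Big(\sum_{x,y,z}\chi\big(xyz\,\Delta(x,y,z)\big)\Big)^2=(p-1)^2c(p)^2 .
\end{equation}
The last equality follows from Proposition \ref{prop:three}\,a), since $xyz\Delta$ is
homogeneous of degree $6$ and its value at $(-x,t,1)$ is $t(t-1)x(x+1)(x+t)$.

Second, we evaluate each $M(g)$. Suppose that $km\ne0$, and put $t=-lm/r$ and
$u=m(kx+l)/r$. Then $u+1=k(mx+n)/r$ and $u+t=kmx/r$, so $M(g)=L(t)$. If we normalize
$m=1$, then $k,r\in\Ff$ and $t\in\F$ can be chosen freely and determine $g$. Thus each
$t\in\F$ occurs $(p-1)^2$ times.

The remaining elements are $x\mapsto\alpha(x+\beta)$ and $x\mapsto\alpha/(x+\beta)$,
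with $\alpha\in\Ff$ and $\beta\in\F$. By \eqref{eq:quad}, they have
$M(g)=p[\beta=0]-1$ and $M(g)=\eps(p[\beta=0]-1)$, respectively. Hence
\[
\sum_gM(g)^3=(p-1)^2\Big(\sum_tL(t)^3+\omega(p^2-2p)\Big).
\]
Compare this with \eqref{eq:first} and use \eqref{eq:cm}.
\end{proof}

\section{Results}\label{sec:results}

From now on we write $L=L(t)$ and $\psi=\chi(1-t)$. The symbol $\sum'$ denotes a sum
over $t\ne0,1$. The symbol $\sum''$ denotes a sum over $s\ne0,\pm1$, in which $t=s^2$.

\subsection{The sums}

\begin{lemma}\label{lem:table}
We have
\begin{gather*}
{\sum}'L^2=p^2-2p-3,\qquad {\sum}'\psi L^2=-d(p)-p-1,\\
{\sum}'L^3=e(p)+\omega(2p+1),
\end{gather*}
together with the following values (the empty entries are not needed):
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
X&1&\psi&\chi(s)&L&\psi L\\ \hline
\sum'X&p-2&-1&&\omega&\omega\\
\sum''X&p-3&-\omega&-\omega&2\omega&\omega+c(p)\\
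\sum''\chi(1+s)X&-1-\delta&-1-\delta&-1-\delta&b(p)+1+\eps\delta&
\end{array}
\]
\end{lemma}

\begin{proof}
The columns $1$, $\psi$ and $\chi(s)$ follow from $\sum_x\chi(x)=0$ and
\eqref{eq:quad}. Here we note that $\chi(1+s)\psi=\chi(1-s)$ for $s\ne-1$.

Insert the definition of $L$ and sum over $t$ first. By \eqref{eq:quad},
\[
\sum_tL=0,\qquad\sum_t\chi(t)L=1,\qquad\sum_tL^2=p(p-2)-1 .
\]
Removing $t=0,1$ by means of \eqref{eq:L}, we get $\sum'L=\sum'\chi(t)L=\omega$ and
the value of $\sum'L^2$. In the same way, Propositions \ref{prop:five} and
\ref{prop:three}\,b) give $\sum'L^3$ and $\sum''\chi(1+s)L$.

If $X$ is a function of $t$, then $\sum''X=\sum'(1+\chi(t))X$. Thus \eqref{eq:AO}
gives $\sum'\chi(t)L^2=-d(p)-p-1$. The substitution $t\mapsto1-t$ now yields
$\sum'\psi L^2$ and $\sum'\psi L=\eps\omega=\omega$. Finally $\sum''L=2\omega$, and
Proposition \ref{prop:three}\,a) gives $\sum''\psi L=\omega+\eps c(p)=\omega+c(p)$.
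\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Sigma_1,\Sigma_2,\Sigma_3$ be the sums over $t\ne0,1$ of the three terms on the
right of \eqref{eq:W}. Then
\[
24N^{(4)}(p)=\Sigma_1+\Sigma_2+\Sigma_3+W(1).
\]
We evaluate each $\Sigma_i$ by Lemmas \ref{lem:AB} and \ref{lem:table}.

\emph{The first term.} Put $Z=L+2\psi$. Then
\[
64A(A-2)(A-4)=(p-9+Z)^3-64(p-9+Z).
\]
We have $\sum'Z=\omega-2$, $\sum'Z^2=p^2+2p-11+4\omega$ and
\[
{\sum}'Z^3=e(p)-6d(p)-6p-14+\omega(2p+13).
\]
Therefore
\[
64\Sigma_1=p^4-26p^3+206p^2-496p+231+\omega(3p^2-40p+84)+e(p)-6d(p).
\]

\emph{The second term.} Since $B=0$ unless $t$ is a square,
$\Sigma_2=\frac12\sum''(B^3+8B-6AB)$. For $t=s^2$ we have $2B=\eps-2+\eps\psi$, and so
$2(B^3+8B)=12\eps-21+(12\eps-3)\psi$. Also
\[
{\sum}''4A=(p-1)(p-3),\qquad{\sum}''4A\psi=2(p-3)-\omega(p-2)+c(p).
\]
Using $\eps\omega=\omega$ and $\eps c(p)=c(p)$, we obtain
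\begin{align*}
64\Sigma_2={}&16\big((12\eps-21)(p-3)-9\omega\big)\\
&-24\big((\eps-2)(p-1)(p-3)+2\eps(p-3)-\omega(p-2)\big)-24c(p).
\end{align*}

\emph{The third term.} For $s\ne0,\pm1$ we have $2[s\in S_{s^2}]=1+\chi(1+s)$. Hence
\begin{align*}
64\Sigma_3={}&24\,{\sum}''\big(1+\chi(1+s)\big)\big(p-13+2\eps+L+2\omega\psi-8\chi(s)\big)\\
={}&24\big((p-13+2\eps)(p-4-\delta)+2\omega+1+\eps\delta\big)\\
&+24(8-2\omega)(\omega+1+\delta)+24b(p).
\end{align*}

The Fourier coefficients in these three expressions add up to $Q(p)$. We list the
remaining parts, together with $64W(1)$ from \eqref{eq:W1}. For $\eps=1$ they are
\[
\begin{array}{c|l}
64\Sigma_1&p^4-26p^3+212p^2-576p+399\\
64\Sigma_2&24p^2-240p+264\\
64\Sigma_3&24p^2-360p+1464-24\delta(p-16)\\
64W(1)&2p^3-54p^2+502p-1602+48\delta(p-9)\\ \hline
\text{total}&p^4-24p^3+206p^2-674p+525+24\delta(p-2),
\end{array}
\]
and for $\eps=-1$ they are
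\[
\begin{array}{c|l}
64\Sigma_1&p^4-26p^3+206p^2-496p+231\\
64\Sigma_2&72p^2-768p+1656\\
64\Sigma_3&24p^2-456p+1656-24\delta(p-22)\\
64W(1)&2p^3-66p^2+646p-1782+48\delta(p-11)\\ \hline
\text{total}&p^4-24p^3+236p^2-1074p+1761+24\delta p.
\end{array}
\]
For $p\equiv1,3,5,7\pmod 8$ the pair $(\eps,\delta)$ is $(1,1)$, $(-1,-1)$, $(1,-1)$,
$(-1,1)$, respectively. The two totals then give the four formulas of the theorem.
\end{proof}

\end{document}
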